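# Gap solitons at almost every frequency for sign-changing nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the periodic nonlinear Schrödinger equation $-\Delta u+V(x)u-\lambda u=\Gamma(x)|u|^{p-1}u$ has a nonzero, exponentially decaying solution for almost every $\lambda$ in every spectral gap. The only assumption on the bounded periodic coefficient $\Gamma$ is that it is positive on a set of positive measure. The dimension and the subcritical exponent are arbitrary. This solves, for almost every frequency, Pankov's problem on gap solitons in media that are partly focusing and partly defocusing. The theorem covers more general nonlinearities, and in that class "almost every" cannot be replaced by "every". It also gives surface gap solitons, in all gaps, at a nonlinear layer between two crystals.

## 1. Introduction

Let $n\ge1$, and let $V,\rho\in L^\infty(\mathbb R^n)$ be real with $\operatorname{ess\,inf}\rho>0$. We study

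$$-\Delta u+V(x)u-\lambda\rho(x)u=f(x,u),\qquad u\in H^1(\mathbb R^n).\tag{1}$$

A *soliton* is a nonzero real solution. Let $\Sigma$ be the spectrum of the self-adjoint operator $\rho^{-1}(-\Delta+V)$ in $L^2(\rho\,dx)$. A *gap* is a component of $\mathbb R\setminus\Sigma$. The model nonlinearity is

$$f(x,s)=\Gamma(x)|s|^{p-1}s,\qquad \Gamma\in L^\infty(\mathbb R^n),\quad 1<p<2^*-1,\tag{2}$$

where $2^*=2n/(n-2)$ for $n\ge3$ and $2^*=\infty$ otherwise. The medium is focusing where $\Gamma>0$ and defocusing where $\Gamma<0$. We include $\rho$ because in photonic crystals the squared frequency multiplies the permittivity.

### Previous results

Suppose that the coefficients are periodic.

* **Nonlinearities of one sign.** If $\operatorname{ess\,inf}\Gamma>0$, there is a soliton for every $\lambda\notin\Sigma$. This theory is due to Alama–Li [2], Troestler–Willem [20], Kryszewski–Szulkin [14], Pankov [17] and Szulkin–Weth [19], among others.

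* **Frequencies below the spectrum.** Dohnal, Plum and Reichel [11] observe that for $\lambda<\min\Sigma$ it suffices that $\operatorname{ess\,sup}\Gamma>0$, their hypothesis (H2). They also construct surface solitons at interfaces, again only below the spectrum; see also [10].

* **Bounded gaps, with a sign change in $s$.** Results of this type are in [7, 8, 4, 12, 5, 6]. For $f=|s|^{p-1}s-t|s|^{r-1}s$ with $1<r<p$, they give solitons for small $t$ and for large $t$. The intermediate range is posed as an open question in [6]. In all these works the primitive of $f$ has one sign for all $x$ once $|s|$ is large, so they exclude a sign-changing $\Gamma$.

Sign-changing $\Gamma$ has also been treated in problems whose quadratic part has a finite-dimensional negative space [1, 9], and in the tight-binding regime [3].

In 2004 Pankov [17, Introduction] singled out nonlinearities that change sign with $x$: "In the case of periodic NLS with sign changing nonlinearity the existence of vanishing at infinity solutions is a completely open problem." I know of no subsequent theorem that covers a general periodic sign-changing $\Gamma$ in a bounded gap. Both the usual linking geometry and the usual bound on Palais–Smale sequences are unavailable there.

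### New results

Fix $1<p<2^*-1$. Let $f$ be a Carathéodory function and put $F(x,s)=\int_0^sf(x,t)\,dt$. We assume the following.

**(f1)** For every $\varepsilon>0$ there is $C_\varepsilon$ with $|f(x,s)|\le\varepsilon|s|+C_\varepsilon|s|^p$.

**(f2)** There are $\mu>2$ and $C_F\ge0$ with $sf(x,s)\ge\mu F(x,s)-C_Fs^2$.

**(f3)** For $x$ in a set of positive measure, $\lim_{|s|\to\infty}f(x,s)/(|s|^{p-1}s)$ exists and is positive.

**(S)** The functions $V$, $\rho$ and $f(\cdot,s)$ are invariant under a discrete group of translations $\mathcal G\subset\mathbb R^n$. There is $R_0$ such that $f(x,\cdot)=0$ when $\operatorname{dist}(x,\mathcal G)>R_0$.

Condition (f2) does not require $F\ge0$. For (2), conditions (f1) and (f2) always hold, and (f3) says that $\operatorname{ess\,sup}\Gamma>0$. Every periodic medium satisfies (S), with $\mathcal G$ its period lattice.

The action functional is

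$$J_\lambda(u)=\frac12\int\big(|\nabla u|^2+(V-\lambda\rho)u^2\big)-\int F(x,u).$$

**Theorem 1.** *Assume (f1)–(f3) and (S). For almost every $\lambda\in\mathbb R\setminus\Sigma$, equation (1) has a continuous, exponentially decaying soliton $u$.*

*Moreover, each gap has a threshold $\lambda_*\in[-\infty,\infty]$ with the following property. For almost every $\lambda$ in the gap, $u$ can be chosen with $J_\lambda(u)>0$ if $\lambda>\lambda_*$, and with $J_\lambda(u)<0$ if $\lambda<\lambda_*$.*

The following are special cases.

**Corollary 2.** *Solitons exist for almost every $\lambda$ in every gap in each of these situations.*

1. *$V,\rho,\Gamma$ are periodic with a common lattice, $f$ is given by (2), and $\operatorname{ess\,sup}\Gamma>0$.*
2. *$V,\rho$ are periodic with a common lattice, and $f=|s|^{p-1}s-t|s|^{r-1}s$ with $1<r<p$ and any $t\ge0$.*
3. *$V,\rho,\Gamma$ have common periods in $x_2,\dots,x_n$, $f$ is given by (2), $\operatorname{ess\,sup}\Gamma>0$, and $\Gamma$ vanishes for large $|x_1|$.*

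Case 3 includes a nonlinear layer between two different linear crystals. The next theorem shows the limits of Theorem 1.

**Theorem 3.** *Let $n=1$, $\rho=1$ and $p=3$.*

*(a) There is a periodic $V$, with $0$ in a bounded gap, with the following property. For every $\varepsilon>0$ there are a periodic sign-changing $\Gamma$ and an $f$ satisfying (f1)–(f3), (S) and*
$$|f(x,s)-\Gamma(x)s^3|\le\varepsilon|\Gamma(x)s^3|,$$
*such that (1) has no soliton at $\lambda=0$.*

*(b) The exceptional set in Theorem 1 can be uncountable.*

*(c) There is a periodic medium of type (2), with $\Gamma\le0$ and $\Gamma\not\equiv0$, that has no soliton for an interval of $\lambda$ in a bounded gap. Thus (f3) cannot be omitted.*

*(d) Hypothesis (S) cannot be omitted.*

For the class (f1)–(f3), Pankov's question therefore has a positive answer at almost every frequency and can have a negative answer at a prescribed one. I do not know whether exceptional frequencies occur for exact powers (2) with sign-changing $\Gamma$.

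### Idea of the proof

The origin is a local linking point of $J_\lambda$ in the sense of [15]. We attach two minimax values to it. The negative value $m(\lambda)$ measures how far the boundary of a small negative disc can be pushed down. The positive value $c(\lambda)$ measures how high one must go to push the whole disc into $\{J_\lambda<0\}$. Either value may be infinite. The main point is that

$$m(\lambda_1)=-\infty\quad\Longrightarrow\quad c(\lambda_2)<\infty\quad\text{for all }\lambda_2>\lambda_1.\tag{3}$$

So one of the two values is finite at all frequencies but at most one. The monotonicity trick of Struwe [18] and Jeanjean [13] then applies.

To prove (3), we insert a spike of negative action into an *arbitrary* function $u$, continuously in $u$, at cost at most $\varepsilon\|\nabla u\|_2^2+C$. Simply adding a spike fails, because the spike may cancel $u$ and destroy nonlinear energy. We first apply an almost conformal dilation. By subcriticality, this makes almost all the nonlinear energy in a small ball dispensable.

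**Notation.** We write $q=p+1$ and $E=H^1(\mathbb R^n)$, with norm $\|\cdot\|$. The ball $B_r$ is centred at $0$. Sections 2–4 do not use (S).

## 2. Inserting a spike

### The model functional

On $H^1(B_2)$, with norm $\|\cdot\|_*$, put

$$K(v)=\int_{B_2}|\nabla v|^2,\qquad N(v)=\int_{B_1}|v|^q,\qquad I(v)=\frac12K(v)-\int_{B_2}|v|^q.$$

Poincaré's inequality gives

$$\|v\|_*^2\le C\big(K(v)+N(v)^{2/q}\big).\tag{4}$$

**Lemma 4.** *Let $\varepsilon>0$. There are $\delta,C_1>0$ and a continuous map $h:[0,3]\times H^1(B_2)\to H^1(B_2)$, with $h_0v=v$ and $h_tv-v\in H_0^1(B_2)$, such that, writing $\bar t=\min(t,1)$,*

$$\|h_tv-v\|_*\le C_1\bar t\,(1+\|v\|_*),\tag{5}$$

$$I(h_tv)\le I(v)+\varepsilon K(v)-\tfrac\delta2\bar t\,N(v)+C_1,\tag{6}$$

$$I(h_3v)\le I(v)+\varepsilon K(v)-\tfrac\delta2N(v)-2.\tag{7}$$

*Proof.* We use parameters $\delta,\tau\in(0,1]$ and $A\ge0$. The constants $c,C,C_0>0$ below do not depend on them.

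**Stage 1: amplification.** Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. For $0\le t\le1$ put $h_tv=(1+t\delta\chi)v$. Then

$$K(h_tv)\le K(v)+Ct\delta\|v\|_*^2,\qquad \int_{B_2}|h_tv|^q\ge\int_{B_2}|v|^q+t\delta N(v).\tag{8}$$

**Stage 2: dilation.** Let $\nu=\max\{0,(n-2)/2\}$ and $\beta=n-\nu q$. Since $q<2^*$, we have $\beta>0$. Define

$$\sigma_\tau(x)=\big(\min\{1,\max(|x|,\tau)\}\big)^\delta,\qquad \Psi_\tau(x)=\sigma_\tau(x)x,\qquad T_\tau w=\sigma_\tau^\nu\,(w\circ\Psi_\tau).$$

The map $\Psi_\tau$ is a bi-Lipschitz homeomorphism that preserves $B_1$ and is the identity outside it. Hence $T_\tau w=w$ outside $B_1$. Also, $T_1$ is the identity. Almost everywhere,

$$|D\Psi_\tau|\le(1+\delta)\sigma_\tau,\qquad \sigma_\tau^n\le\det D\Psi_\tau\le(1+\delta)\sigma_\tau^n,\qquad |\nabla\sigma_\tau|\le\frac{\delta\sigma_\tau^2}{|\Psi_\tau|},$$

where $|D\Psi_\tau|$ is the operator norm. Consequently

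$$|\nabla T_\tau w|\le\sigma_\tau^{\nu+1}\,(g\circ\Psi_\tau),\qquad g(y)=(1+\delta)|\nabla w(y)|+\nu\delta\frac{|w(y)|}{|y|}.$$

We have $\sigma_\tau^{2\nu+2}\le\sigma_\tau^n\le\det D\Psi_\tau$. A change of variables gives

$$K(T_\tau w)\le\int_{B_2}g^2\le K(w)+C\delta\|w\|_*^2.\tag{9}$$

The last step uses Hardy's inequality if $n\ge3$. If $n\le2$, then $\nu=0$. The same change of variables gives

$$\int_{B_1}\sigma_\tau^\beta|T_\tau w|^q=\int_{B_1}\sigma_\tau^n|w\circ\Psi_\tau|^q\ge\frac{N(w)}{1+\delta}.$$

Now put $z=T_\tau h_1v$. We have $N(h_1v)=(1+\delta)^qN(v)$ with $q>2$, and $|z|\ge|v|$ outside $B_1$. Moreover $\sigma_\tau\le1$ everywhere and $\sigma_\tau=\tau^\delta$ on $B_\tau$. Therefore

$$\int_{B_2}|z|^q\ge\int_{B_2}|v|^q+\delta N(v)+(1-\tau^{\delta\beta})\int_{B_\tau}|z|^q.\tag{10}$$

By (8) and (9), also $K(z)\le K(v)+C\delta\|v\|_*^2$. By (4) and Young's inequality,

$$C\|v\|_*^2-N(v)\le C_0K(v)+C_0-\tfrac12N(v).$$

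Fix $\delta$ with $C_0\delta\le\min(\varepsilon,1)$. Then (6) holds for $t\le1$ with constant $1$. For every $\tau$ we also get

$$I(z)\le I(v)+\varepsilon K(v)-\tfrac\delta2N(v)+1-(1-\tau^{\delta\beta})\int_{B_\tau}|z|^q.\tag{11}$$

**Stage 3: the spike.** Fix $0\ne\phi\in C_c^\infty(B_1)$. Put

$$\phi_\tau(x)=\tau^{-2/(q-2)}\phi(x/\tau),\qquad \alpha=\frac{2q}{q-2}-n>0,\qquad q'=\frac q{q-1}<2.$$

Each of $\int|\nabla\phi_\tau|^2$, $\int|\phi_\tau|^q$ and $\int|\Delta\phi_\tau|^{q'}$ is a positive constant times $\tau^{-\alpha}$.

Let $y=z+A\phi_\tau$. Integration by parts and Young's inequality give

$$\begin{aligned}\tfrac12K(y)-\tfrac12K(z)&=-A\int y\,\Delta\phi_\tau-\tfrac12A^2K(\phi_\tau)\\&\le\tfrac12\int_{B_\tau}|y|^q+\tau^{-\alpha}\big(CA^{q'}-cA^2\big).\end{aligned}$$

If $2^q\tau^{\delta\beta}\le1$, then also

$$\tau^{\delta\beta}\int_{B_\tau}|z|^q\le\tfrac12\int_{B_\tau}|y|^q+C\tau^{\delta\beta}A^q\tau^{-\alpha}.$$

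Since $y=z$ outside $B_\tau$, these two inequalities and (11) yield

$$I(y)\le I(v)+\varepsilon K(v)-\tfrac\delta2N(v)+1+\tau^{-\alpha}\big(CA^{q'}-cA^2+C\tau^{\delta\beta}A^q\big).\tag{12}$$

Choose $A_0$ with $CA_0^{q'}-cA_0^2\le-4$. Then choose $\tau_0$ with $2^q\tau_0^{\delta\beta}\le1$ and $C\tau_0^{\delta\beta}A_0^q\le1$.

For $1\le t\le2$, let $h_tv=T_\tau h_1v$, where $\tau$ decreases linearly from $1$ to $\tau_0$. For $2\le t\le3$, let $h_tv=h_2v+(t-2)A_0\phi_{\tau_0}$. Inequalities (11) and (12) give (6) and (7).

The operators $T_\tau$ with $\tau_0\le\tau\le1$ are uniformly bounded on $H^1(B_2)$. For $w\in C^1(\overline{B_2})$, the map $\tau\mapsto T_\tau w$ is continuous by dominated convergence. By density, $(\tau,w)\mapsto T_\tau w$ is continuous, and hence so is $h$. Finally, (5) is immediate for $t\le1$, and follows from the uniform bound on $T_\tau$ for $t\ge1$. ∎

### Transfer to the actual medium

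By (f3) and Egorov's theorem, there is a set $G$ of positive measure on which the limit in (f3) is uniform. Denote this limit by $\gamma(x)>0$, and put $\gamma=0$ outside $G$. By (f1), $\gamma$ is bounded.

Choose a point of $G$ that is both a density point of $G$ and a Lebesgue point of $\gamma$. **From now on this point is the origin.** In (S), this translation only changes $R_0$.

Put $\gamma_0=\gamma(0)>0$. For every $\eta>0$,

$$\big|f(x,s)-\gamma_0|s|^{p-1}s\big|\le(e(x)+\eta)|s|^p+C_\eta,\tag{13}$$

where $e=|\gamma-\gamma_0|+C\mathbf 1_{\mathbb R^n\setminus G}$. The function $e$ is bounded, and its mean over $B_r$ tends to $0$ as $r\to0$.

**Proposition 5.** *Let $\lambda\in\mathbb R$ and $\varepsilon>0$. There are $C>0$ and a continuous map $\mathcal H:[0,1]\times E\to E$, with $\mathcal H_0u=u$ and $\mathcal H_tu-u\in H_0^1(B_1)$, such that for all $t$ and $u$,*

$$J_\lambda(\mathcal H_tu)\le J_\lambda(u)+\varepsilon\|\nabla u\|_2^2+C,\qquad J_\lambda(\mathcal H_1u)<J_\lambda(u)+\varepsilon\|\nabla u\|_2^2.$$

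*Proof.* For $0<r\le\frac12$, define $a_r>0$ by $\gamma_0r^2a_r^{q-2}=q$. Put $v(y)=u(ry)/a_r$ for $y\in B_2$. The part of $J_\lambda(u)$ coming from $B_{2r}$ equals $a_r^2r^{n-2}I_r(v)$, where

$$I_r(v)=\frac12K(v)+\frac{r^2}2\int_{B_2}(V-\lambda\rho)(ry)\,v^2-\frac{r^2}{a_r^2}\int_{B_2}F(ry,a_rv).$$

Let $D_r=I_r-I$. By (13),

$$|D_r'(v)w|\le C\int_{B_2}\Big(r^2|v|+(e(ry)+\eta)|v|^p+C_\eta r^2a_r^{-1}\Big)|w|.$$

As $r\to0$, we have $a_r\to\infty$, and $e(r\,\cdot)\to0$ in $L^m(B_2)$ for every $m<\infty$. Apply Hölder's inequality and the Sobolev embedding with an exponent in $(q,2^*)$. Since $\eta$ is arbitrary, we obtain

$$\|D_r'(v)\|\le\omega(r)(1+\|v\|_*)^p,\qquad\text{where }\omega(r)\to0\text{ as }r\to0.$$

Take $h,\delta,C_1$ from Lemma 4, applied with $\varepsilon/2$. By (5) and (4),

$$|D_r(h_tv)-D_r(v)|\le C\omega(r)\,\bar t\,\big(1+K(v)^{q/2}+N(v)\big).$$

Put $R=2(C_1+2)/\varepsilon$. Fix $r$ so small that the right side is at most $1+\frac\delta2\bar tN(v)$ whenever $K(v)\le2R$. For such $v$, (6) and (7) give

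$$I_r(h_tv)\le I_r(v)+\tfrac\varepsilon2K(v)+C_1+1,\qquad I_r(h_3v)\le I_r(v)+\tfrac\varepsilon2K(v)-1.\tag{14}$$

Let $\zeta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,R]$ and to $0$ on $[2R,\infty)$. Put

$$\tilde h_tv=h_{3t\zeta(K(v))}v,\qquad 0\le t\le1.$$

The first inequality in (14) holds for $\tilde h_t$ and all $v$. Moreover, for all $v$,

$$I_r(\tilde h_1v)\le I_r(v)+\varepsilon K(v)-1.$$

For $K(v)\le R$ this follows from the second inequality in (14). For $K(v)\ge R$ it follows from the first, because then $C_1+1\le\frac\varepsilon2K(v)-1$.

Define $\mathcal H_tu=a_r(\tilde h_tv)(\cdot/r)$ in $B_{2r}$, and $\mathcal H_tu=u$ elsewhere. Since $a_r^2r^{n-2}K(v)\le\|\nabla u\|_2^2$, the proposition follows. ∎

## 3. Approximating problems

### Switching off the nonlinearity slowly

Fix $\theta\in C_c^\infty(\mathbb R^n)$ with $0\le\theta\le1$ and $\theta=1$ on $B_1$. For $k\in\mathbb N$ put $\theta_k(x)=\theta(x/k)$ and

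$$f_k(x,s)=\frac{f(x,\theta_k(x)s)}{\theta_k(x)},\qquad F_k(x,s)=\frac{F(x,\theta_k(x)s)}{\theta_k(x)^2}.$$

Both are defined to be $0$ where $\theta_k=0$. Where $\theta_k$ is nearly constant, this modification is essentially a rescaling of $u$. We have

$$|f_k(x,s)|\le\varepsilon|s|+C_\varepsilon\theta_k(x)^{p-1}|s|^p,\tag{15}$$

and $f_k$ satisfies (f2) with the same constants as $f$. Let $J_{k,\lambda}\in C^1(E)$ be the action with $F_k$ in place of $F$.

Since $f_k=f$ on $B_1$, Proposition 5 holds for every $J_{k,\lambda}$, with the same $\mathcal H$ and $C$.

**Lemma 6.** *Let $\lambda_1<\lambda_2$. There are $C_*>0$ and a continuous map $H:[0,1]\times E\to E$, with $H_0u=u$ and $H_tu\in\mathbb Ru+H_0^1(B_1)$, with the following property. For every $k$ and every $u$ with $J_{k,\lambda_1}(u)\le0$,*

$$J_{k,\lambda_2}(H_tu)\le J_{k,\lambda_1}(u)+C_*\quad(0\le t\le1),\qquad J_{k,\lambda_2}(H_1u)<0.$$

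*Proof.* By (f2),

$$\partial_\kappa\big(\kappa^{-\mu}F_k(x,\kappa s)\big)\ge-C_F\kappa^{1-\mu}s^2.$$

For $\kappa\ge1$ put $\varepsilon_\kappa=\frac12(1-\kappa^{2-\mu})$. Integrating from $1$ to $\kappa$ gives

$$\kappa^{-\mu}J_{k,\lambda_2}(\kappa u)\le J_{k,\lambda_2}(u)-\varepsilon_\kappa\|\nabla u\|_2^2+C\varepsilon_\kappa\|u\|_2^2,$$

with $C$ independent of $k$ and $\kappa$. Also,

$$J_{k,\lambda_2}(u)=J_{k,\lambda_1}(u)-\frac{\lambda_2-\lambda_1}2\int\rho u^2.$$

Choose $\kappa_0>1$ with $C\varepsilon_{\kappa_0}\le\frac12(\lambda_2-\lambda_1)\operatorname{ess\,inf}\rho$. If $J_{k,\lambda_1}(u)\le0$ and $1\le\kappa\le\kappa_0$, then

$$J_{k,\lambda_2}(\kappa u)\le\kappa^\mu\big(J_{k,\lambda_1}(u)-\varepsilon_\kappa\|\nabla u\|_2^2\big)\le J_{k,\lambda_1}(u)-\varepsilon_\kappa\|\nabla(\kappa u)\|_2^2.$$

Let $H$ first move $u$ along its ray to $\kappa_0u$. Then let it follow the homotopy of Proposition 5, with $\lambda=\lambda_2$ and $\varepsilon=\varepsilon_{\kappa_0}$. ∎

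### Reduction to a finite-dimensional negative space

Fix a compact interval $\Lambda$ inside a gap. Put

$$Q_\lambda(u,v)=\int\big(\nabla u\cdot\nabla v+(V-\lambda\rho)uv\big),\qquad Q_\lambda(u)=Q_\lambda(u,u),$$

and let $L_\lambda:E\to E^*$ be the associated operator. Let $\Pi^+$ and $\Pi^-$ be the spectral projections for the parts of $\Sigma$ above and below $\Lambda$, and put $E^\pm=\Pi^\pm E$.

By the spectral theorem, $E=E^-\oplus E^+$, the operators $L_\lambda$ with $\lambda\in\Lambda$ are isomorphisms, and there is $a>0$ such that

$$\pm Q_\lambda(u)\ge8a\|u\|^2\qquad(u\in E^\pm,\ \lambda\in\Lambda).$$

Since $\Sigma$ is bounded below, $\Pi^-:L^2\to E$ is bounded.

As $f_k$ has compact support in $x$, Rellich's theorem shows that the set

$$\mathcal K_k=\{L_\lambda^{-1}f_k(\cdot,u):\ \|u\|\le k,\ \lambda\in\Lambda\}$$

is relatively compact in $E$.

**Lemma 7.** *For every $k$ there is a closed subspace $X_k=Y_k\oplus Z_k$ of $E$, with $Z_k$ closed and $\dim Y_k<\infty$, such that:*

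1. *$H_0^1(B_1)\subset X_k$;*
2. *for all $\lambda\in\Lambda$, $Q_\lambda\le-4a\|\cdot\|^2$ on $Y_k$ and $Q_\lambda\ge4a\|\cdot\|^2$ on $Z_k$;*
3. *$\operatorname{dist}(\xi,X_k)\le1/k$ for all $\xi\in\mathcal K_k$.*

*Proof.* Let $\Pi_0$ be the orthogonal projection of $E$ onto $H_0^1(B_1)$. By Rellich's theorem, $\Pi^-\Pi_0:E\to E$ is compact. Let $\pi_j$ be finite-rank orthogonal projections in $E^-$ that converge strongly to the identity. Then

$$U_j=1-(1-\pi_j)\Pi^-\Pi_0$$

converges to the identity in operator norm. Put $Y_k=U_j^{-1}\pi_jE^-$ and $Z_k=U_j^{-1}E^+$, with $j=j(k)$ large.

For $w\in H_0^1(B_1)$ we have $U_jw=\pi_j\Pi^-w+\Pi^+w$, which proves property 1. Property 2 holds for large $j$ because $U_j\to1$. Property 3 holds for large $j$ because $U_j^{-1}(\pi_j\Pi^-\xi+\Pi^+\xi)\to\xi$ uniformly on compact sets. ∎

By property 1, the homotopy of Lemma 6 maps $X_k$ into itself. By property 2 and (15), there is $r_0>0$, independent of $k$ and of $\lambda\in\Lambda$, such that

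$$J_{k,\lambda}(y)\le-a\|y\|^2,\qquad J_{k,\lambda}(z)\ge a\|z\|^2\tag{16}$$

for all $y\in Y_k$ and $z\in Z_k$ of norm at most $r_0$.

## 4. Two minimax values

Let $D_k=\{y\in Y_k:\|y\|\le r_0\}$ and $S_k=\{y\in Y_k:\|y\|=r_0\}$. Consider the continuous maps $g:[0,1]\times D_k\to X_k$ such that

$$g(0,y)=y\ \text{ on }D_k,\qquad J_{k,\lambda}\circ g<0\ \text{ on }[0,1]\times S_k.$$

We use two classes of such maps:

* $\mathcal M_k(\lambda)$ consists of those with $J_{k,\lambda}\circ g\le0$ everywhere;
* $\mathcal C_k(\lambda)$ consists of those with $J_{k,\lambda}\circ g<0$ on $\{1\}\times D_k$.

Define

$$m_k(\lambda)=\inf_{g\in\mathcal M_k(\lambda)}\ \max_{\{1\}\times S_k}J_{k,\lambda}\circ g,\qquad c_k(\lambda)=\inf_{g\in\mathcal C_k(\lambda)}\ \max_{[0,1]\times D_k}J_{k,\lambda}\circ g,$$

with $\max\emptyset=-\infty$ and $\inf\emptyset=+\infty$. As $\lambda$ increases, $J_{k,\lambda}$ decreases and both classes grow. Hence $m_k$ and $c_k$ are nonincreasing on $\Lambda$.

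**Lemma 8.**

1. *$m_k(\lambda)\le-ar_0^2$ and $c_k(\lambda)\ge ar_0^2$.*
2. *Let $\lambda_1<\lambda_2$ lie in $\Lambda$, and let $C_*$ be as in Lemma 6. If $m_k(\lambda_1)<-C_*$, then $c_k(\lambda_2)\le C_*$.*

*Proof.* 1. By (16), the map $g(t,y)=y$ gives the bound on $m_k$.

Let $g\in\mathcal C_k(\lambda)$, with components $g^Y\in Y_k$ and $g^Z\in Z_k$. By (16), it suffices to show that

$$\Phi=(g^Y,\ \|g^Z\|-r_0):[0,1]\times D_k\to Y_k\times\mathbb R$$

has a zero. If $Y_k=\{0\}$, then $\|g(1,0)\|>r_0$ by (16), and the intermediate value theorem applies.

Otherwise, suppose that $\Phi$ has no zero. Then $\Phi/|\Phi|$, restricted to the boundary of the cylinder, is a map between spheres of degree $0$. At any preimage of $(0,-1)$ we have $g\in Z_k$ and $\|g\|<r_0$, so $J_{k,\lambda}(g)\ge0$. This excludes the top and the side of the cylinder. On the bottom, $\Phi(0,y)=(y,-r_0)$. Thus $(0,-1)$ has exactly one preimage, and the map is a local homeomorphism there. Its degree is therefore $\pm1$, a contradiction.

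2. Choose $g\in\mathcal M_k(\lambda_1)$ with $J_{k,\lambda_1}(g(1,y))<-C_*$ on $S_k$. Put

$$\tilde g(t,y)=\begin{cases}g(2t,y),&t\le\frac12,\\ H_{2t-1}(g(1,y)),&t\ge\frac12.\end{cases}$$

By Lemma 6, $J_{k,\lambda_2}\circ\tilde g$ is at most $C_*$ everywhere, and is negative on the side and the top. So $\tilde g\in\mathcal C_k(\lambda_2)$ and $c_k(\lambda_2)\le C_*$. ∎

We use the following case of the quantitative deformation lemma [21, Lemma 2.3].

> Let $\varphi$ be a $C^1$ function on a Banach space $X$. Let $S\subset X$, $d\in\mathbb R$ and $\varepsilon>0$. Suppose that $\|\varphi'(u)\|\ge8\varepsilon$ whenever $|\varphi(u)-d|\le2\varepsilon$ and $\operatorname{dist}(u,S)\le2$. Then there is a continuous $\eta:[0,1]\times X\to X$ such that:
> * $\eta(t,u)=u$ if $t=0$ or $|\varphi(u)-d|>2\varepsilon$;
> * $\varphi(\eta(t,u))$ is nonincreasing in $t$;
> * $\varphi(\eta(1,u))\le d-\varepsilon$ if $u\in S$ and $\varphi(u)\le d+\varepsilon$.

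**Proposition 9.** *There is $\lambda_\Lambda\in\Lambda$ with the following property. For almost every $\lambda\in\Lambda$ there are a real number $\ell\ne0$ with the sign of $\lambda-\lambda_\Lambda$ and, along a subsequence of $k$, a bounded sequence $u_k\in E$ such that*

$$J_{k,\lambda}(u_k)\to\ell,\qquad J_{k,\lambda}'(u_k)\to0\ \text{ in }E^*.$$

*Proof.* **Step 1: the threshold.** Apply Helly's selection theorem to $\arctan m_k$ and $\arctan c_k$. Along a subsequence, $m_k\to m$ and $c_k\to c$ pointwise on $\Lambda$. The limits are nonincreasing, with values in $[-\infty,-ar_0^2]$ and $[ar_0^2,\infty]$ respectively.

The constant $C_*$ in Lemma 8 does not depend on $k$, so the implication (3) holds in $\Lambda$. Put

$$\lambda_\Lambda=\sup\{\lambda\in\Lambda:m(\lambda)>-\infty\},$$

with $\lambda_\Lambda=\min\Lambda$ if this set is empty. Then $m$ is finite to the left of $\lambda_\Lambda$, and $c$ is finite to the right.

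Write $(d,d_k)=(m,m_k)$ on the left and $(d,d_k)=(c,c_k)$ on the right. Monotone functions are differentiable almost everywhere. Fix an interior point $\lambda\ne\lambda_\Lambda$ where $d$ is differentiable, and put $\ell=d(\lambda)$ and $M=|d'(\lambda)|+1$.

**Step 2: almost critical points bounded in $L^2$.** Let $h>0$ be so small that $d(\lambda-h)<d(\lambda)+Mh$ and $2Mh<ar_0^2$. Put $\varepsilon=Mh$. For all large $k$, the value $d_k(\lambda)$ is finite and

$$d_k(\lambda-h)<d_k(\lambda)+\varepsilon.$$

Let $\varphi=J_{k,\lambda}|_{X_k}$ and $S=\{u\in X_k:\int\rho u^2\le4M\}$. We claim that some $u\in X_k$ satisfies

$$|\varphi(u)-d_k(\lambda)|\le2\varepsilon,\qquad \operatorname{dist}(u,S)\le2,\qquad \|\varphi'(u)\|<8\varepsilon.\tag{17}$$

Suppose not, and let $\eta$ be the deformation at level $d_k(\lambda)$. Choose $g$ in the class defining $d_k(\lambda-h)$ whose maximum in that definition is at most $d_k(\lambda)+\varepsilon$. This $g$ also belongs to the class defining $d_k(\lambda)$.

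Let $u$ be a value of $g$ on the set over which the maximum is taken. Then

$$\varphi(u)+\frac h2\int\rho u^2=J_{k,\lambda-h}(u)\le d_k(\lambda)+\varepsilon.$$

So either $\varphi(u)<d_k(\lambda)-\varepsilon$, or $u\in S$. In both cases $\varphi(\eta(1,u))\le d_k(\lambda)-\varepsilon$.

If $d_k=m_k$, the map $(t,y)\mapsto\eta(t,g(t,y))$ lies in $\mathcal M_k(\lambda)$. If $d_k=c_k$, the map $\eta(1,g(\cdot))$ lies in $\mathcal C_k(\lambda)$, because $\varphi\le0<c_k(\lambda)-2\varepsilon$ on $D_k$. Either case contradicts the definition of $d_k(\lambda)$. This proves (17).

Let $h\to0$, choosing $k$ sufficiently large for each $h$. We obtain $u_k\in X_k$, bounded in $L^2$, with $J_{k,\lambda}(u_k)\to\ell$ and $\|J_{k,\lambda}'(u_k)|_{X_k}\|\to0$.

**Step 3: boundedness in $E$.** By (f2),

$$\Big(\frac\mu2-1\Big)\|u_k\|^2\le\mu J_{k,\lambda}(u_k)-J_{k,\lambda}'(u_k)u_k+C\|u_k\|_2^2\le C+o(1)\|u_k\|.$$

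So $(u_k)$ is bounded.

**Step 4: the full derivative.** Put $\xi_k=L_\lambda^{-1}f_k(\cdot,u_k)$, so that $J_{k,\lambda}'(u_k)=L_\lambda(u_k-\xi_k)$. For large $k$ we have $\xi_k\in\mathcal K_k$. Hence there are $y_k\in Y_k$ and $z_k\in Z_k$ with

$$\|u_k-\xi_k-y_k-z_k\|\le1/k.$$

Testing with $z_k-y_k\in X_k$ gives

$$4a\big(\|y_k\|^2+\|z_k\|^2\big)\le Q_\lambda(y_k+z_k,\,z_k-y_k)\le o(1)\|z_k-y_k\|.$$

Thus $y_k,z_k\to0$. It follows that $u_k-\xi_k\to0$, and so $J_{k,\lambda}'(u_k)\to0$ in $E^*$. ∎

## 5. Proof of Theorem 1

Take $\lambda$, $\ell$ and $u_k$ from Proposition 9. We show, by a concentration argument in the spirit of Lions [16], that (1) has a solution whose action has the sign of $\ell$.

Put $W=\frac12sf-F$ and $W_k=\frac12sf_k-F_k$. Then

$$\int W_k(x,u_k)=J_{k,\lambda}(u_k)-\tfrac12J_{k,\lambda}'(u_k)u_k\to\ell.$$

By (15), for every $\varepsilon>0$,

$$|W_k(x,s)|\le\varepsilon s^2+C_\varepsilon\theta_k(x)^{q-2}|s|^q.\tag{18}$$

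**Concentration.** Tile $\mathbb R^n$ by unit cubes. Call a cube $\Omega$ *heavy* if it meets $\{\operatorname{dist}(\cdot,\mathcal G)\le R_0\}$ and $\|u_k\|_{L^q(\Omega)}\ge\delta$. On any other cube, either $W_k=0$ by (S), or

$$\int_\Omega|u_k|^q\le C\delta^{q-2}\|u_k\|_{H^1(\Omega)}^2.$$

Choose first $\varepsilon$ and then $\delta$ small. By (18), the integral of $|W_k(x,u_k)|$ over all cubes that are not heavy is then at most $|\ell|/2$, for all $k$.

The number of heavy cubes is bounded, because $(u_k)$ is bounded in $E$. Pass to a subsequence and group together the heavy cubes that stay at bounded distance from each other. We obtain points $x_k^1,\dots,x_k^N\in\mathcal G$ and a radius $R_1$ such that $|x_k^i-x_k^j|\to\infty$ for $i\ne j$, and the balls $x_k^i+B_{R_1}$ cover all heavy cubes.

After passing to a further subsequence, $u_k(\cdot+x_k^i)\to u^i$ weakly in $E$ and strongly in $L^q_{\rm loc}$. Since $|\nabla\theta_k|\le C/k$, we may also assume that $\theta_k(\cdot+x_k^i)$ converges locally uniformly to a constant $t_i\in[0,1]$.

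Suppose that $t_i>0$. Test $J_{k,\lambda}'(u_k)\to0$ with translates of a function in $C_c^\infty$, and use the $\mathcal G$-invariance. This gives $L_\lambda u^i=f(x,t_iu^i)/t_i$. So $v^i=t_iu^i$ solves (1), and hence $J_\lambda(v^i)=\int W(x,v^i)$. Moreover, for every $R$,

$$\int_{x_k^i+B_R}W_k(x,u_k)\to t_i^{-2}\int_{B_R}W(x,v^i).$$

If $t_i=0$, the left side tends to $0$ by (18).

Take $R\ge R_1$, let $k\to\infty$, and then let $R\to\infty$. We obtain

$$\Big|\ell-\sum_{i:\,t_i>0}t_i^{-2}J_\lambda(v^i)\Big|\le\frac{|\ell|}2.$$

So for some $i$, the number $J_\lambda(v^i)$ is nonzero and has the sign of $\ell$. In particular, $v^i$ is a soliton.

**The threshold.** Exhaust the gap by increasing compact intervals $\Lambda_j$. Pass to a subsequence with $\lambda_{\Lambda_j}\to\lambda_*\in[-\infty,\infty]$, and discard the union of the countably many exceptional null sets. Every remaining $\lambda\ne\lambda_*$ lies in $\Lambda_j$ for large $j$, and then $\lambda-\lambda_{\Lambda_j}$ has the sign of $\lambda-\lambda_*$.

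**Decay.** This is the usual weighted estimate of Agmon and Combes–Thomas. By the standard subcritical bootstrap, any solution $u\in E$ is continuous, bounded, and tends to $0$ at infinity.

Let $\psi=\kappa\min(|x|,T)$ with $0<\kappa\le1$. Then

$$|Q_\lambda(e^{-\psi}v,e^\psi w)-Q_\lambda(v,w)|\le C\kappa\|v\|\|w\|.$$

Since $L_\lambda$ is invertible, for small $\kappa$ this gives $\|e^\psi u\|\le C'\|e^\psi f(\cdot,u)\|_2$, with $C'$ independent of $T$. By (f1), $|f(x,u)|\le|u|/(2C')$ outside some ball. Hence $\|e^\psi u\|$ is bounded as $T\to\infty$, and $e^{\kappa|x|}u\in L^2$. Since $|\Delta u|\le C|u|$, local elliptic estimates give $|u(x)|\le Ce^{-\kappa|x|}$. ∎

## 6. Proof of Theorem 3

In one dimension every solution lies in $H^2(\mathbb R)$, so $u$ and $u'$ tend to $0$ at $\pm\infty$.

For (a) and (c), take the period to be $1+\pi$. On the *nonlinear layer* $[0,1)$, let $V=1$. On the *linear layer* $[1,1+\pi)$, let $V=-1$, $\Gamma=0$ and $f=0$.

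At $\lambda=0$, the linear layer maps $(u,u')$ to $-(u,u')$. The Floquet discriminant is therefore $-2\cosh1<-2$. Since the discriminant exceeds $2$ below the spectrum, $0$ lies in a bounded gap.

**(a)** Let $M$ be a large even integer. Let $b$ be a continuous sawtooth function that oscillates between $2$ and $3$ with slopes $\pm M$; it is $1$-periodic. Fix an even $\zeta\in C_c^\infty(\mathbb R)$ with $\zeta=1$ on $[-1,1]$. On the nonlinear layer put

$$\Gamma=b'+4b,\qquad f(x,s)=\Gamma(x)s^3-3b(x)^2\zeta(s)s^5.$$

There $\Gamma$ takes both signs, $|\Gamma|\ge M-12$, and $|f-\Gamma s^3|\le C|s|^3$ with $C$ independent of $M$. So the required inequality holds for large $M$. Conditions (f1)–(f3) hold with $\mu=4$, and (S) holds by periodicity.

Let $u$ solve (1) with $\lambda=0$. Delete the linear layers by setting

$$U(j+x)=(-1)^ju\big(j(1+\pi)+x\big),\qquad j\in\mathbb Z,\ 0\le x\le1.$$

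Then $U\in C^1$, and $U,U'\to0$ at $\pm\infty$. Let $(-\infty,x_1)$ be the largest interval of this form on which $|U|<1$. Since $f$ is odd in $s$, on this interval

$$U''=U-(b'+4b)U^3+3b^2U^5.$$

Hence $w=U'-U+bU^3$ satisfies

$$w'=-(1-3bU^2)w.$$

Near $-\infty$, the function $|w|$ is nonincreasing and has limit $0$. So $w$ vanishes there, and therefore on all of $(-\infty,x_1)$. That is, $U'=U(1-bU^2)$.

Now $|U|$ decreases where $U^2>\frac12$, so $x_1=\infty$. Also $|U|$ increases where $0<U^2<\frac13$. So $U\to0$ at $+\infty$ forces $U\equiv0$, and then $u\equiv0$.

**(b)** Let $V=0$. Choose a smooth, strictly increasing function $h$ on $[0,\infty)$ such that $h(0)=0$, $h'=1$ outside a compact subset of $(0,\infty)$, and $h'$ vanishes on a Cantor set $K$. Put $F(s)=\frac12s^2h(s^2)$. Conditions (f1)–(f3) hold with $\mu=4$, and (S) holds with $\mathcal G=\mathbb Z$.

A soliton satisfies $u'^2+u^2(\lambda+h(u^2))=0$. At a maximum point of $|u|$ we therefore have $h(u^2)=-\lambda$, and the equation gives $u''=-u^3h'(u^2)$.

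If $-\lambda\in h(K)$, then $u'=u''=0$ at that point. By uniqueness for ordinary differential equations, $u$ is constant, which is impossible. So there is no soliton for $\lambda$ in the uncountable set $-h(K)$, which lies in the gap $(-\infty,0)$.

**(c)** Let $\Gamma=-1$ on the nonlinear layer. For small $\lambda\ge0$ put $l=\pi-\pi/\sqrt{1+\lambda}$.

Let $u$ be a solution. The interval $[1+l,1+\pi]$ is a half-period of $u''=-(1+\lambda)u$. Its contribution to $Q_\lambda(u)$ is therefore $[uu']=0$. On the rest of the period,

$$\int_0^{1+l}\big(u'^2+(V-\lambda)u^2\big)\ge(1-\lambda)\|u\|_{H^1(0,1+l)}^2-2l\|u\|_{L^\infty(0,1+l)}^2\ge\tfrac12\|u\|_{H^1(0,1+l)}^2$$

when $\lambda$ is small. The same holds in every period. But $Q_\lambda(u)=\int\Gamma u^4\le0$. So $u$ vanishes on the nonlinear layers, and hence everywhere.

**(d)** Let $V=0$ and $f=\Gamma(x)s^3$, with $\Gamma=1$ for $x<0$ and $\Gamma=2$ for $x>0$. For a solution, $u'^2+\lambda u^2+\frac12\Gamma u^4$ vanishes on both half-lines. Continuity of $u$ and $u'$ gives $u(0)=u'(0)=0$. So there is no soliton for any $\lambda$. ∎
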